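\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\Theta}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\hl}{\widehat\ell}
\newcommand{\bd}{\big|_{\partial}}
\newcommand{\Oi}{\Omega_t^{\rm in}}
\newcommand{\Oo}{\Omega_t^{\rm out}}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\begin{document}
\title{\bf Stability of Wave Patterns with Strong Contact Waves for the Inflow Problem of Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inflow problem for a viscous, heat-conducting ideal gas on the half line. The superposition of a weak boundary layer, a viscous contact wave and rarefaction waves is shown to be asymptotically stable with no restriction on the amplitudes of the contact wave and the rarefaction waves. The initial perturbation may have any prescribed size in $H^1$, provided that the waves are initially wide enough and the boundary layer is weak enough. The same result holds for the Cauchy problem. The proof is an energy method in which the contact wave is corrected by the solution of a linear heat equation driven by the perturbation.
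\end{abstract}

\section{Introduction}

A one-dimensional viscous and heat-conducting gas occupying the half line $\tilde x>0$ is described in Eulerian coordinates by
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_{\tilde x}=0,\\
&(\rho u)_t+(\rho u^2+p)_{\tilde x}=\mu u_{\tilde x\tilde x},\\
&\big[\rho(e+\tfrac12u^2)\big]_t+\big[\rho u(e+\tfrac12u^2)+pu\big]_{\tilde x}=\kappa\theta_{\tilde x\tilde x}+\mu(uu_{\tilde x})_{\tilde x}.
\end{aligned}\right.
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature, and $\mu,\kappa>0$ are constants. The gas is ideal:
\[
p=R\rho\theta,\qquad e=c_v\theta,\qquad c_v=\frac R{\gamma-1},\qquad c_p=\gamma c_v,\qquad R>0,\ \gamma>1 .
\]
In the inflow problem one prescribes $(\rho,u,\theta)=(\rho_-,u_-,\theta_-)$ at $\tilde x=0$, with $u_->0$, and a state $(\rho_+,u_+,\theta_+)$ at infinity. Following Matsumura \cite{Mat}, one expects the solution to approach a stationary boundary layer (BL-solution) followed by the viscous counterparts of the waves in a Riemann solution.

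For the Cauchy problem, weak viscous contact waves were shown to be stable by Huang--Matsumura--Xin \cite{HMX} and Huang--Xin--Yang \cite{HXY}. Huang--Li--Matsumura \cite{HLM} added rarefaction waves. Large perturbations of weak waves were treated by Huang--Wang \cite{HW}, and Li--Liu \cite{LL} recently obtained the optimal decay rate for a weak contact wave under large integrable perturbations.

For the inflow problem, Huang--Li--Shi \cite{HLS} considered a weak BL-solution and a weak rarefaction wave. Our starting point is the theorem of Qin--Wang \cite{QW1}: a weak subsonic BL-solution, a weak contact wave and a 3-rarefaction wave of any amplitude form a pattern that is stable under small perturbations. They treated the transonic pattern of four weak waves in \cite{QW2}. Hong--Wang \cite{HoW} studied large perturbations of weak waves. Huang--Kang--Lee--Oh \cite{HKLO} proved stability, under small perturbations, of a pattern consisting of a weak degenerate BL-solution, a rarefaction wave of any amplitude, a weak contact wave and a weak shock.

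The contact wave is weak in all of these results. The closest work on strong contact waves that we know is due to Zheng \cite{Z1,Z2}. The theorem stated in \cite{Z1} concerns a single contact wave in the inflow problem, for a reference solution issuing from a particular slowly varying temperature and for perturbations that are small in $L^2$. A wide initial profile was also used by Hong; see the account in \cite{LL}.

The obstruction is a term of size $t^{-1}e^{-cx^2/t}|\text{perturbation}|^2$ in the relative entropy estimate. The heat kernel inequality of \cite{HLM} controls it by the energy and the dissipation, so it can be absorbed only when its coefficient, the amplitude of the contact wave, is small. We cancel the thermal part of this term instead. If the reference temperature $\T$ solved $c_p\T_t=(\kappa\T_x/v)_x$, with $v$ the specific volume of the \emph{solution}, the thermal terms would combine into a perfect square. We impose a linearized form of this equation through a corrector. The corrector has zero mass, and its antiderivative obeys a contractive equation for every amplitude. What remains of the bad term involves only the pressure. It is small at late times because sound waves leave the contact zone.

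The result goes beyond \cite{QW1,QW2} in three respects. (1) The contact wave has arbitrary amplitude. (2) The perturbation may be large at the same time as the contact wave and the rarefaction waves. (3) Subsonic, transonic and supersonic patterns without shocks are covered by one proof.

Several tools are borrowed. We use the relative entropy with a general reference state as in Feireisl--Novotn\'y \cite{FN}. Our pressure estimate is a variant of one in \cite{HLM}. The large-data bounds adapt the methods of Kazhikhov--Shelukhin \cite{KS}, Jiang \cite{J} and Li--Liang \cite{LiL}. Reference states that depend on the solution are familiar from the shifts used for shocks \cite{KVW}. Faile--Lacroix-Violet--Vasseur \cite{FLV} use a temperature shifted by a mollified velocity to study entropy waves in the vanishing dissipation limit.

We work with the Lagrangian mass coordinate $x$. Put $v=1/\rho$, $w=(v,u,\theta)$ and $m=u_-/v_->0$. The gas fills $\Omega_t=(-mt,\infty)$, and the problem becomes
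\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t=u_x,\\
&u_t+p_x=\mu(u_x/v)_x,\qquad\qquad p=R\theta/v,\\
&c_v\theta_t+pu_x=\kappa(\theta_x/v)_x+\mu u_x^2/v,\qquad x\in\Omega_t,\ t>T,\\
&w(t,-mt)=w_-,\qquad w(T,x)=w_0(x)\to w_+\quad(x\to\infty).
\end{aligned}\right.
\end{equation}
In the variables $t$ and $\xi=x+mt$ the problem is autonomous, so calling the initial time $T$ is only a choice of label. It will determine the initial width of the waves.

Let $S=R\ln v+c_v\ln\theta$ and $\lambda_3=-\lambda_1=\sqrt{\gamma p/v}$. The wave curves through a right state $w_r$ are
\begin{align*}
CD(w_r)&=\{w:\ u=u_r,\ p=p_r\},\\
R_i(w_r)&=\Big\{w:\ S=S_r,\ u=u_r-\int_{v_r}^v\lambda_i(v',S_r)\,dv',\ \lambda_i(w)\le\lambda_i(w_r)\Big\},\quad i=1,3 .
\end{align*}
A state is subsonic, transonic or supersonic according as $u^2$ is less than, equal to or greater than $\gamma R\theta$.

\medskip
\noindent{\bf Notations.} The norms of $L^2(\Omega_t)$, $H^1(\Omega_t)$ and $L^\infty(\Omega_t)$ are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Integrals without limits are over $\Omega_t$, and $f\bd=f(t,-mt)$. Time derivatives are taken at fixed $x$, so that $\ddt\int f=\int f_t+mf\bd$. We write $f\asymp g$ if $cg\le f\le Cg$, and $f_-=\max(-f,0)$. The inequality $\|f\|_\infty^2\le2\|f\|\|f_x\|$ is used without comment.

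\section{Preliminaries and main results}

We fix states $w_1,w_2,w_3,w_+$ with positive volume and temperature such that
\begin{equation}\label{curves}
w_1\in R_1(w_2),\qquad w_2\in CD(w_3),\qquad w_3\in R_3(w_+).
\end{equation}
Any of the waves may be absent. For the inflow problem we also require
\begin{equation}\label{inflow}
u_1>0,\qquad\text{and}\qquad w_1=w_2\ \text{ if $w_1$ is subsonic.}
\end{equation}
The second condition says that a 1-rarefaction wave, if present, lies inside the domain.

\subsection{BL-solution}

A BL-solution is a solution $W^B(\xi)=(V^B,U^B,\T^B)(\xi)$ of the equations in \eqref{NS} with $W^B(0)=w_-$ and $W^B(\infty)=w_1$. It satisfies $U^B=mV^B$, so $m=u_1/v_1$. Its amplitude is $\delta=|w_--w_1|$.

\begin{lemma}[{\cite[Lemma 2.1]{QW1}, \cite[Lemma 2.1]{QW2}}]\label{BL}
Let $\delta>0$ be small. If $w_1$ is supersonic, there is no BL-solution. Otherwise there is one precisely when $w_-$ lies on a certain curve issuing from $w_1$, and for $j=0,1,2,\dots$
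\begin{align*}
&|\partial_\xi^j(W^B-w_1)|\le C_j\delta e^{-c\xi}&&\text{if $w_1$ is subsonic},\\
&|\partial_\xi^j(W^B-w_1)|\le C_j\delta^{j+1}(1+\delta\xi)^{-j-1},\quad U^B_\xi>0&&\text{if $w_1$ is transonic}.
\end{align*}
\end{lemma}

Let $BL(w_1)$ consist of this curve and the point $w_1$, for which $W^B\equiv w_1$. In every case, for $j\le2$,
\begin{equation}\label{BLest}
\begin{gathered}
|W^B-w_1|\le C\delta,\qquad|\partial_\xi^j(W^B-w_1)|\le C(1+\xi)^{-j-1},\\
|W^B_\xi|^2+|W^B_{\xi\xi}|+(U^B_\xi)_-\le C\delta(1+\xi)^{-2}.
\end{gathered}
\end{equation}

\subsection{Viscous contact wave}

Let $p_c,u_c$ be the common pressure and velocity of $w_2,w_3$. Put $a=\kappa p_c/(Rc_p)$ and $y=x/\sqrt t$. For arbitrary $\theta_2,\theta_3>0$ the equation $\T_t=a(\ln\T)_{xx}$ has a unique self-similar solution $\hT(y)$ with $\hT(-\infty)=\theta_2$ and $\hT(\infty)=\theta_3$, and it is monotone \cite{vDP}. With $\hl=\ln\hT$ the equation reads $a\hl''+\frac y2\hT\hl'=0$. Hence
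\begin{equation}\label{G}
\hl'(y)=\hl'(0)e^{-G(y)},\qquad G(y)=\frac1{2a}\int_0^yy'\,\hT(y')\,dy'\asymp y^2,
\end{equation}
and all derivatives of $\hT$ have Gaussian decay. As in \cite{HMX,QW1}, the viscous contact wave $W^C$ is
\[
\T^C=\hT(y),\qquad V^C=\frac{R\T^C}{p_c},\qquad U^C=u_c+\frac\kappa{c_p}\ell_x,\qquad\text{where }\ell=\ln\T^C .
\]
It satisfies
\begin{equation}\label{CD}
R\T^C_t=p_cV^C_t=p_cU^C_x,\qquad \frac{\kappa\T^C_x}{V^C}=c_pa\ell_x,\qquad |U^C_x|+\ell_x^2\le\frac Cte^{-cy^2}\le\frac C{t+x^2}.
\end{equation}

\subsection{Rarefaction waves}

Fix $0\le\varrho\in C_c^\infty(0,1)$ with integral $1$, first nondecreasing and then nonincreasing. Let $(w_l,w_r)=(w_1,w_2)$ if $i=1$, and $(w_l,w_r)=(w_3,w_+)$ if $i=3$. Solve
\[
\Lambda_t+\Lambda\Lambda_x=0,\qquad\Lambda(0,x)=\Lambda_0(x)=\lambda_i(w_l)+\big(\lambda_i(w_r)-\lambda_i(w_l)\big)\int_{-\infty}^x\varrho ,
\]
and define $W^{R_i}(t,x)\in R_i(w_r)$ by $\lambda_i(W^{R_i})=\Lambda$. This is a smooth solution of the Euler equations. It equals $w_l$ for $x\le\lambda_i(w_l)t$ and $w_r$ for $x\ge\lambda_i(w_r)t+1$.

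Along characteristics, $\Lambda_x=\Lambda_0'/(1+t\Lambda_0')$ and $\Lambda_{xx}=\Lambda_0''/(1+t\Lambda_0')^3$. Thus $\Lambda_x$ takes values in $[0,1/t]$ and is unimodal, so $\|\Lambda_{xx}\|_{L^1}\le2/t$. For $t\ge1$ it follows that
\begin{equation}\label{R}
U^{R_i}_x\ge0,\qquad\|W^{R_i}_x\|_\infty+\|W^{R_i}_x\|^2+\|W^{R_i}_{xx}\|_{L^1}\le C/t,\qquad\|W^{R_i}_{xx}\|_\infty\le C .
\end{equation}

\subsection{Main results}

The superposition wave is
\[
\bar W=W^B+W^{R_1}+W^C+W^{R_3}-w_1-w_2-w_3 .
\]

\begin{theorem}\label{main}
Let $w_1,w_2,w_3,w_+$ be any states satisfying \eqref{curves} and \eqref{inflow}. For every $M\ge1$ there are positive constants $T_0,\delta_0,C_0$ with the following property. Suppose that $T\ge T_0$, that $w_-\in BL(w_1)$ with $\delta\le\delta_0$, and that $w_0(-mT)=w_-$ and
\begin{equation}\label{data}
\|w_0-\bar W(T)\|_1\le M,\qquad v_0\ge M^{-1},\qquad\theta_0\ge M^{-1}.
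\end{equation}
Then \eqref{NS} has a unique global solution such that, in the variables $(t,\xi)$,
\[
w-\bar W\in C([T,\infty);H^1(\mathbb R_+)),\qquad u_{\xi\xi},\theta_{\xi\xi}\in L^2_{\rm loc}([T,\infty);L^2(\mathbb R_+)).
\]
It satisfies
\begin{equation}\label{concl}
C_0^{-1}\le v,\theta\le C_0,\qquad\sup_{t\ge T}\|(w-\bar W)(t)\|_1\le C_0,\qquad\lim_{t\to\infty}\|(w-\bar W)(t)\|_\infty=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{cauchy}
Let $w_1,w_2,w_3,w_+$ be any states satisfying \eqref{curves}, and let $\bar W=W^{R_1}+W^C+W^{R_3}-w_2-w_3$. For every $M\ge1$ there are $T_0,C_0$ such that, if $T\ge T_0$ and \eqref{data} holds on $\mathbb R$, the Cauchy problem with data $w_0$ at time $T$ has a unique global solution in the corresponding class, and \eqref{concl} holds on $\mathbb R$.
\end{theorem}

\begin{remark}
At time $T$ the contact wave has width $\sqrt T$ and the rarefaction waves have width of order $T$. The condition $T\ge T_0$ is thus the counterpart of the small smoothing parameter used for the strong rarefaction wave in \cite{QW1}. Since $M$ is arbitrary, we obtain an alternative when $w_-=w_1$, and for the Cauchy problem. A global solution either converges uniformly to $\bar W$, or else $\|w-\bar W\|_1+\|1/v\|_\infty+\|1/\theta\|_\infty\to\infty$ as $t\to\infty$.
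\end{remark}

\begin{remark}
We do not exclude the second possibility. In other words, convergence for \emph{all} $H^1$ data at a fixed $T$ is not proved here: $T_0$ depends on $M$, and so does $\delta_0$. Some restriction on the BL-solution is to be expected, since Serre--Zumbrun \cite{SZ} found unstable boundary layers of large amplitude for the ideal gas. Patterns containing a shock are not treated.
\end{remark}

\section{Stability analysis}

We prove Theorem \ref{main}. The changes needed for Theorem \ref{cauchy} are listed at the end of the section. Constants never depend on $T$, on $\delta$, or on the length of the time interval.

\subsection{Reformulation of the problem}

We first separate the waves. Let $\sigma=\frac14\min\{m,|\lambda_1(w_2)|,\lambda_3(w_3)\}$ and assume $T\ge2+1/\sigma$. Take a smooth $\omega$ with $0\le\omega\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. Set
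\[
\omega_0=\omega\Big(\frac x{2\sigma t}\Big),\qquad\omega_1=\omega\Big(\frac x{\sigma t}\Big),\qquad\Oi=\{|x|\le2\sigma t\},\qquad\Oo=\Omega_t\setminus\Oi .
\]
Define
\[
W^0=(V^0,U,\T^0)=\omega_0W^C+(1-\omega_0)\begin{cases}W^B+W^{R_1}-w_1,&x<0,\\ W^{R_3},&x>0.\end{cases}
\]
Then $W^0=W^C$ on $\Oi$ and $W^0\bd=w_-$. For small $\delta$, $W^0$ stays in a fixed compact subset of $\{v,\theta>0\}$. Put $P=R\T^0/V^0$ and
\begin{gather*}
Q_0=V^0_t-U_x,\qquad Q_1=U_t+P_x-\mu(U_x/V^0)_x,\\
H=c_v\T^0_t+PU_x,\qquad Q_2=H-\kappa(\T^0_x/V^0)_x-\mu U_x^2/V^0,\\
\Gamma=(\delta+T^{-1/2})(1+\xi)^{-2}+t^{-3/2}.
\end{gather*}
The following lemma is proved in the Appendix.

\begin{lemma}\label{profile}
For $t\ge T$ we have $Q_0\bd=0$ and
\begin{gather*}
\|W^0-\bar W\|_1\le Ct^{-1/2},\qquad\|W^0_x\|^2\le C(\delta+t^{-1/2}),\qquad\|W^0_t\|+\|W^0_x\|_\infty+\|W^0_{xx}\|\le C,\\
\|Q_0\|_1\le Ct^{-3/2},\qquad\|Q_1\|^2\le Ct^{-1},\qquad\|(Q_1,Q_2)\|_{L^1}\le Ct^{-7/8},\\
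|W^0_x|^2+|H|+(U_x)_-\le C\Gamma\quad\text{on }\Oo .
\end{gather*}
\end{lemma}

Local existence is standard (compare \cite[Proposition 3.1]{QW1}) and does not involve the waves.

\begin{proposition}[Local existence]\label{local}
Let $w_0-w_+\in H^1(\Omega_T)$, $w_0(-mT)=w_-$ and $\inf v_0,\inf\theta_0>0$. Then \eqref{NS} has a unique local solution with $v,\theta$ bounded away from zero, $w-w_+\in C_tH^1$ and $u_{xx},\theta_{xx}\in L^2_tL^2$. The lifespan is bounded below in terms of $\|w_0-w_+\|_1$, $\inf v_0$ and $\inf\theta_0$.
\end{proposition}

The energy identities below hold in this class by the usual regularization.

Given a solution on $[T,t_1]$, we define the \emph{corrector} $\chi=(\omega_1X)_x$ through the linear problem
\begin{equation}\label{X}
X_t=a\Big(\frac{X_x}{\T^C}\Big)_x-a\,\ell_x\frac{\omega_1\zeta}{\T^C}\quad(x\in\mathbb R),\qquad X(T)=0,\qquad\zeta=\theta-\T^0-(\omega_1X)_x .
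\end{equation}
To solve it, write $X(t,x)=Y(s,y)$ with $s=\ln t$. Then \eqref{X} becomes
\begin{equation}\label{Y}
Y_s+AY=f,\qquad AY=-a\Big(\frac{Y_y}\hT\Big)_y-\frac y2Y_y=-ae^{-G}\Big(\frac{e^GY_y}\hT\Big)_y,\qquad f=-a\sqrt t\,\frac{\hl'\omega_1\zeta}\hT .
\end{equation}
Let $\mathcal H=L^2(\mathbb R,e^Gdy)$. We realize $A$ as the nonnegative self-adjoint operator in $\mathcal H$ associated with the form $a\int_{\mathbb R} e^GY_y^2/\hT\,dy$. Thus $\|A^{1/2}Y\|_{\mathcal H}\asymp\|Y_y\|_{\mathcal H}$, and pointwise
\begin{equation}\label{Yyy}
|Y_{yy}|\le C\big(|AY|+(1+|y|)|Y_y|\big).
\end{equation}
By \eqref{G}, $f$ is the sum of a given element of $L^2_s\mathcal H$ and a bounded linear map $D(A^{1/2})\to\mathcal H$ applied to $Y$. Hence \eqref{Y} has a unique variational solution with zero initial value, and $Y\in L^2_sD(A)$. By \eqref{G} and \eqref{Yyy} we then have $f\in L^2_sD(A^{1/2})$, so $Y\in C_sD(A)$ and $Y_s\in L^2_sD(A^{1/2})$. In particular $\chi\in C_tH^1$ and $\chi_t\in L^2_tL^2$.

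The corrected profile and the perturbation are
\[
W=(V,U,\T)=(V^0+R\chi/p_c,\ U,\ \T^0+\chi),\qquad(\phi,\psi,\zeta)=w-W .
\]
Since $\chi$ is supported in $\Oi$, the pressure is unchanged: $R\T/V=P$. We also use
\[
n=\ln\frac vV,\qquad r=\ln\frac\theta\T,\qquad b=\ln\frac pP=r-n,\qquad\Sigma=\frac{\mu u_x}v-p .
\]
The functions $\phi,\psi,\zeta,n,r$ vanish on the boundary.

Let $J$ range over the subintervals of $[T,t_1]$ of length at most one. For $K\ge1$ the a priori assumptions on $[T,t_1]$ are
\begin{gather}
K^{-1}\le v,\theta\le K,\quad\|(\phi,\psi,\zeta)\|_1\le K,\quad\int_T^{t_1}\|(\psi_x,r_x)\|^2dt\le K,\quad\sup_J\int_J\|u_{xx}\|^2dt\le K,\label{H1}\\
\|\chi\|_\infty\le\tfrac12\min(\theta_2,\theta_3),\qquad\|\chi_x\|\le t^{-1/4}.\label{H2}
\end{gather}
By \eqref{H2}, $V$ and $\T$ lie between positive constants independent of $K$.

\begin{proposition}[A priori estimate]\label{apriori}
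For every $M$ there is $C_1$ with the following property. For every $K$ there are $T_0,\delta_0>0$ such that, if $T\ge T_0$, $\delta\le\delta_0$, and \eqref{data}, \eqref{H1}, \eqref{H2} hold, then \eqref{H1} holds with $C_1$ in place of $K$, and \eqref{H2} holds with the right-hand sides halved. Moreover $\sup_J\int_J\|\theta_{xx}\|^2dt\le C_1$.
\end{proposition}

In Sections 3.2 and 3.3 we assume \eqref{H1} and \eqref{H2}, and the constants may depend on $K$. Then $|(n,r)|\asymp|(\phi,\zeta)|$ and $\|(n,r)\|_1\le C$. The letter $I$ denotes a dyadic interval $[\tau,2\tau]\cap[T,t_1]$ with $\tau\ge T$.

\subsection{Corrector and boundary estimates}

\begin{lemma}[Corrector]\label{corr}
We have
\[
\|\chi\|+t^{1/4}\|\chi\|_\infty+t^{1/2}\|\chi_x\|\le C,\qquad\int_I\int(t+x^2)\chi_t^2\,dx\,dt\le C,
\]
and $\|(X,X_x,X_{xx},X_t)\|_{L^2(|x|\ge\sigma t)}\le Ce^{-ct}$. In particular $\int_T^{t_1}\|\chi_t\|^2dt\le C/T$.
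\end{lemma}

\begin{proof}
We have $\zeta_x=\theta r_x+\T_x(e^r-1)$, so \eqref{H2} gives
\[
\|\zeta_x\|^2_{L^2(\Oi)}\le C\big(\|r_x\|^2+t^{-1}\|r\|^2+t^{-1/2}\|r\|\|r_x\|\big)\le C(\|r_x\|^2+t^{-1}).
\]
The function $e^G(\hl'^2+\hl''^2)$ is bounded and $dy=t^{-1/2}dx$. Therefore
\[
\|f\|_{\mathcal H}^2\le Ct^{1/2},\qquad\|A^{1/2}f\|_{\mathcal H}^2\le Ct^{1/2}(1+t\|r_x\|^2).
\]
As $ds=dt/t$, \eqref{H1} yields $\int_{\ln T}^{\ln t}\|A^{1/2}f\|_{\mathcal H}^2ds\le Ct^{1/2}$. Since $A\ge0$, \eqref{Y} implies
\[
\frac d{ds}\|Y\|_{\mathcal H}\le\|f\|_{\mathcal H},\qquad\frac d{ds}\|AY\|_{\mathcal H}^2+\|A^{3/2}Y\|_{\mathcal H}^2\le\|A^{1/2}f\|_{\mathcal H}^2 .
\]
Integrate these inequalities and use $\|A^{1/2}Y\|_{\mathcal H}^2\le\|Y\|_{\mathcal H}\|AY\|_{\mathcal H}$, $A^{1/2}Y_s=A^{1/2}f-A^{3/2}Y$ and \eqref{Yyy}. This gives
\[
\int_{\mathbb R}e^{G/2}(Y^2+Y_y^2+Y_{yy}^2)\,dy+\int_{\ln T}^{\ln t}\!\!\int_{\mathbb R}e^GY_{sy}^2\,dy\,ds\le Ct^{1/2}.
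\]
Now
\[
X_x=t^{-1/2}Y_y,\qquad X_{xx}=t^{-1}Y_{yy},\qquad X_{xt}=t^{-3/2}\big(Y_{sy}-\tfrac12Y_y-\tfrac y2Y_{yy}\big).
\]
Changing variables gives the asserted bounds with $X_x$ in place of $\chi$. On $|x|\ge\sigma t$ we have $G\ge ct$, which gives the exponential bound; for $X_t$ we also use \eqref{X}. The derivatives of $\omega_1$ are supported in that region, so the bounds pass to $\chi$. The last assertion follows by summing over dyadic intervals.
\end{proof}

\begin{lemma}[Boundary estimate]\label{bdry}
$\displaystyle\int_T^{t_1}\!\!\int\Gamma(n^2+r^2)\,dx\,dt\le C(\delta+T^{-1/2})$.
\end{lemma}

\begin{proof}
The part $t^{-3/2}$ of $\Gamma$ contributes $CT^{-1/2}$. Hardy's inequality gives $\int(1+\xi)^{-2}r^2\le4\|r_x\|^2$. For $n$ we use the transport from the boundary. Since $\xi_t=m$ and $\phi\bd=0$,
\[
\ddt\int\frac{\phi^2}{1+\xi}+\frac m2\int\frac{\phi^2}{(1+\xi)^2}\le C\|\phi_t\|^2 .
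\]
Here $\phi_t=\psi_x-Q_0-R\chi_t/p_c$, so $\int_T^{t_1}\|\phi_t\|^2dt\le C$ by \eqref{H1} and Lemmas \ref{profile} and \ref{corr}.
\end{proof}

\subsection{Energy estimates}

We begin with a rough bound for $n_x$. Put $n^0=\ln(v/V^0)$ and $r^0=\ln(\theta/\T^0)$. Then $n^0-n=r^0-r=\ln(1+\chi/\T^C)$, so by Lemma \ref{corr}
\begin{equation}\label{n0}
\|n^0\|+\|r^0\|\le C,\qquad\|n^0_x-n_x\|=\|r^0_x-r_x\|\le Ct^{-1/2}.
\end{equation}

\begin{lemma}\label{BD}
The function $\mathcal B=\int\big(\frac\mu2(n^0_x)^2-\psi n_x^0\big)$ satisfies
\begin{equation}\label{Bineq}
\mathcal B'+c\|n^0_x\|^2\le g:=C\Big(\|(\psi_x,r_x)\|^2+\|\psi_x\|\|\psi_{xx}\|+\int\Gamma(n^2+r^2)+t^{-1}\Big).
\end{equation}
Consequently $\int_I\|n_x\|^2dt\le C\tau^{1/2}$.
\end{lemma}

\begin{proof}
The first two equations of \eqref{NS} give
\begin{gather*}
n^0_t=\frac{\psi_x}v+U_x\Big(\frac1v-\frac1{V^0}\Big)-\frac{Q_0}{V^0},\\
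\mu n^0_{xt}=\psi_t+p(r^0_x-n^0_x)+P_x(e^b-1)+\tilde Q,\qquad\tilde Q=Q_1-\mu(Q_0/V^0)_x .
\end{gather*}
Hence
\[
\mathcal B'+\int p(n_x^0)^2=\frac{m\mu}2(n_x^0)^2\bd+\int n_x^0\big(pr_x^0+P_x(e^b-1)+\tilde Q\big)+\int\psi_xn_t^0 .
\]
Since $n^0$ vanishes along the boundary, $mn_x^0=n_t^0=\psi_x/v_-$ there. So the boundary term is at most $C\|\psi_x\|\|\psi_{xx}\|$. On $\Oi$ we have $P_x=0$ and $|U_x|\le C/t$, and on $\Oo$ we have $P_x^2+U_x^2\le C\Gamma$. Young's inequality, \eqref{n0} and Lemma \ref{profile} now give \eqref{Bineq}. Finally, $\mathcal B$ is bounded and $\int_I\|\psi_{xx}\|^2dt\le C\tau$, so $\int_Ig\,dt\le C\tau^{1/2}$.
\end{proof}

The next lemma improves the trivial bound by a power of $\tau$. It expresses the escape of sound waves from the contact zone.

\begin{lemma}[Pressure estimate]\label{press}
$\displaystyle\int_I\int\frac{b^2}{t+x^2}\,dx\,dt\le C\tau^{-1/4}$.
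\end{lemma}

\begin{proof}
The region $|x|\ge\sigma t$ contributes at most $C/\tau$. In the rest of this proof all norms are taken over $\Oi$. Let $\tilde u=u-u_c$ and $\pi=p-p_c$, so that $|\pi|\asymp|b|$ there. By \eqref{CD}, \eqref{H1} and Lemmas \ref{corr} and \ref{BD},
\begin{equation}\label{list}
\begin{gathered}
\|\tilde u\|+\|\tilde u\|_\infty+\|\pi\|+\Big\|\frac pv-\frac{p_c}{V^C}\Big\|\le C,\qquad\|\theta_x\|\le C(\|r_x\|+t^{-1/4}),\\
\int_I\big(\|u_x\|^2+\|\tilde u\|_\infty^4\big)dt\le C,\qquad\int_I\|(v_x,\theta_x,\pi_x)\|^2dt\le C\tau^{1/2}.
\end{gathered}
\end{equation}
From \eqref{NS},
\[
\tilde u_t+\pi_x=\mu\Big(\frac{u_x}v\Big)_x,\qquad\pi_t+\frac{\gamma p}vu_x=\frac{\gamma-1}v\Big[\kappa\Big(\frac{\theta_x}v\Big)_x+\frac{\mu u_x^2}v\Big].
\]
Let $\varphi=\omega_1\exp(\beta\arctan y)$, where $\beta=1+\sup(1+y^2)|\hl'(y)|$. Multiplying the two equations by $\varphi\pi$ and $\varphi\tilde u$ gives
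\begin{align*}
\frac12\int\Big[\varphi_x\pi^2+\gamma p_c\Big(\frac\varphi{V^C}\Big)_x\tilde u^2\Big]
={}&\ddt\int\varphi\tilde u\pi-\int\varphi_t\tilde u\pi+\gamma\int\varphi\Big(\frac pv-\frac{p_c}{V^C}\Big)\tilde uu_x\\
&+\mu\int(\varphi\pi)_x\frac{u_x}v+(\gamma-1)\int\Big[\kappa\Big(\frac{\varphi\tilde u}v\Big)_x\frac{\theta_x}v-\frac{\mu\varphi\tilde uu_x^2}{v^2}\Big].
\end{align*}
By the choice of $\beta$,
\[
\varphi_x\ge\frac{c\,\omega_1\sqrt t}{t+x^2}-\frac Ct,\qquad\Big(\frac\varphi{V^C}\Big)_x\ge-\frac Ct,\qquad|\varphi|+\sqrt t\,|\varphi_x|+t|\varphi_t|\le C .
\]
Apart from the total derivative, the right-hand side is therefore at most a constant times
\[
t^{-1}+\|\tilde u\|_\infty\|u_x\|+\|u_x\|^2+\big(t^{-1/2}+\|u_x\|\big)\big(\|u_x\|+\|\pi_x\|+\|\theta_x\|\big)+\|v_x\|\big(\|r_x\|+t^{-1/4}\|\tilde u\|_\infty\big).
\]
By \eqref{list} and H\"older's inequality, the integral of this expression over $I$ is at most $C\tau^{1/4}$. Since $\int\varphi\tilde u\pi$ is bounded, the lemma follows on dividing by $\sqrt\tau$.
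\end{proof}

Let $F(z)=e^z-1-z$. The relative entropy with respect to the corrected profile and its dissipation are
\[
\eta=\frac{\psi^2}2+R\T F(n)+c_v\T F(r),\qquad\mathcal D=\frac{\kappa\T}vr_x^2+\frac{\mu\T}{v\theta}\psi_x^2,\qquad E=\int\eta,\qquad D=\int\mathcal D .
\]

\begin{lemma}[Entropy estimate]\label{entropy}
For $T\le t\le t_1$,
\[
E(t)+\frac12\int_T^tD\,dt'\le E(T)+C(\delta+T^{-1/8}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The identity.} Write $\eta=\frac12\psi^2+P\phi+c_v\zeta-\T(Rn+c_vr)$. From \eqref{NS},
\[
u_t=\Sigma_x,\qquad c_v\theta_t=\Sigma u_x+\kappa(\theta_x/v)_x,\qquad\theta S_t=\kappa(\theta_x/v)_x+\mu u_x^2/v .
\]
Together with $e^{-r}\theta_x=\T_x+\T r_x$, these give
\[
\eta_t+\mathcal D=\Big[\psi(\Sigma+P)+(1-e^{-r})\frac{\kappa\theta_x}v\Big]_x+\mathcal N_1+\mathcal N_2,
\]
where
\begin{align*}
\mathcal N_1&=-\frac{\kappa\T_x}vr_x-P(e^b-1)U_x+P_t\phi-\T_t(Rn+c_vr),\\
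\mathcal N_2&=-\psi(U_t+P_x)+\frac\mu v\big[(1-2e^{-r})\psi_xU_x+(1-e^{-r})U_x^2\big].
\end{align*}
Put $\mathcal J=\kappa\T^0_x/V^0+c_p(\omega_1X)_t$, and add total derivatives to define
\begin{align*}
\tilde{\mathcal N}_1&=\mathcal N_1+(r\mathcal J)_x,\\
\tilde{\mathcal N}_2&=\mathcal N_2+\Big(\frac{\mu\psi U_x}{V^0}\Big)_x=-Q_1\psi+\mu\psi_xU_x\Big[\frac1{V^0}+\frac{1-2e^{-r}}v\Big]+\frac\mu v(1-e^{-r})U_x^2 .
\end{align*}
All the fluxes and $\eta$ vanish on the boundary. Hence $E'+D=\int(\tilde{\mathcal N}_1+\tilde{\mathcal N}_2)$.

\emph{Step 2. The outer region.} Here $W=W^0$. We have
\begin{gather*}
P_t\phi=(R\T_t-PV_t)(e^n-1),\qquad V_t=U_x+Q_0,\\
R\T_t=(\gamma-1)(H-PU_x),\qquad\mathcal J_x=H-\mu U_x^2/V-Q_2 .
\end{gather*}
Substituting these relations and $b+n=r$, we find
\begin{align*}
\tilde{\mathcal N}_1={}&-PU_x\big(F(b)+\gamma F(n)\big)+(\gamma-1)HF(n)-PQ_0(e^n-1)-Q_2r\\
&+\kappa\T_xr_x\Big(\frac1V-\frac1v\Big)-\frac{\mu U_x^2}Vr .
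\end{align*}
The bracket in $\tilde{\mathcal N}_2$ is $O(|n|+|r|)$, and $(1-e^{-r})/v-r/V=O(n^2+r^2)$. By Lemma \ref{profile} and Young's inequality,
\begin{equation}\label{out}
\tilde{\mathcal N}_1+\tilde{\mathcal N}_2\le\tfrac12\mathcal D+C\Gamma(n^2+r^2)+C|Q_0n|+|Q_1\psi|+|Q_2r|\qquad\text{on }\Oo .
\end{equation}

\emph{Step 3. The inner region.} Here $P=p_c$, and $\mathcal J=c_p\big(a\ell_x+(\omega_1X)_t\big)$ satisfies $\mathcal J_x=c_p\T_t$. Also $Rn+c_vr=c_pr-Rb$ and $\kappa\T_x/v=c_pae^{-n}\T_x/\T$. Using \eqref{CD}, we obtain
\[
\tilde{\mathcal N}_1=-c_p\mathcal Rr_x+R\chi_tb-p_cU_xF(b),\qquad\mathcal R=ae^{-n}\frac{\T_x}\T-a\ell_x-(\omega_1X)_t .
\]
Thus
\begin{equation}\label{in}
\tilde{\mathcal N}_1+\tilde{\mathcal N}_2\le\tfrac12\mathcal D+|Q_1\psi|+C\Big(\mathcal R^2+|\chi_tb|+\frac{b^2}{t+x^2}+U_x^2\Big)\qquad\text{on }\Oi .
\end{equation}
On $\sigma t\le|x|\le2\sigma t$, the $L^2$ norm of $\mathcal R$ is $O(e^{-ct})$ by Lemma \ref{corr}. On $|x|\le\sigma t$ put $\hat\chi=\chi/\T^C$. There \eqref{X} reads $X_t=a\hat\chi_x-a\ell_x(1+\hat\chi)(e^r-1)$, so
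\[
\frac{\mathcal R}a=\ell_x\big[e^{b-r}-1+(1+\hat\chi)(e^r-1)\big]+\hat\chi_x\Big[\frac{e^{-n}}{1+\hat\chi}-1\Big].
\]
The terms linear in $r$ cancel in the first bracket; this is the purpose of the corrector. Therefore
\[
|\mathcal R|\le C|\ell_x|\big(|b|+r^2+|\chi r|\big)+C|\hat\chi_x|\big(|n|+|\chi|\big).
\]
Since $\|\hat\chi_x\|^2\le C/t$ and $\|\chi\|_\infty^2\le Ct^{-1/2}$, it follows that
\[
\int_{\Oi}\mathcal R^2\le C\int\frac{b^2}{t+x^2}+\frac Ct\big(\|r_x\|+\|n_x\|+t^{-1/2}\big).
\]

\emph{Step 4. Summation.} Lemmas \ref{corr}, \ref{BD} and \ref{press} give
\begin{gather*}
\int_I\int_{\Oi}\Big(\mathcal R^2+\frac{b^2}{t+x^2}+U_x^2\Big)\le C\tau^{-1/4},\\
\int_I\int|\chi_tb|\le\Big(\int_I\int(t+x^2)\chi_t^2\Big)^{1/2}\Big(\int_I\int\frac{b^2}{t+x^2}\Big)^{1/2}\le C\tau^{-1/8}.
\end{gather*}
By Lemma \ref{profile} and $\int_I\|(\psi,r)\|_\infty^4dt\le C$,
\[
\int_I\int\big(|Q_0n|+|Q_1\psi|+|Q_2r|\big)\le C\tau^{-1/2}+C\tau^{-7/8}\tau^{3/4}\le C\tau^{-1/8}.
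\]
Insert these bounds in \eqref{out} and \eqref{in}, sum over $\tau=2^jT$, and apply Lemma \ref{bdry}.
\end{proof}

\subsection{Uniform bounds}

In this subsection the constants depend on $M$ but \emph{not on $K$}. Since $\chi(T)=0$, \eqref{data} gives $E(T)\le C$. Take $T$ large and $\delta$ small, depending on $K$. Lemma \ref{corr} then improves \eqref{H2} as required. By Lemmas \ref{profile}, \ref{corr} and \ref{entropy} we may also assume
\begin{gather}
\sup_{[T,t_1]}E+\int_T^{t_1}D\,dt\le C,\qquad\int\Big(\frac{\theta_x^2}{v\theta^2}+\frac{u_x^2}{v\theta}\Big)\le CD+K^{-1},\label{ED}\\
\|W_x\|+\|U_x\|_\infty+\|U_t\|+\|P_x\|+\sup_J\int_J\|\T_t\|^2dt\le C.\label{Wb}
\end{gather}
For the second inequality in \eqref{ED} we used \eqref{H1} and the smallness of $\|W_x\|$.

\begin{lemma}\label{point}
We have $c\le v\le C$ and $c\le\theta\le C(1+D)$.
\end{lemma}

\begin{proof}
Let $B=[x,x+1]\subset\overline{\Omega_t}$. By \eqref{ED} and Jensen's inequality,
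\begin{equation}\label{unit}
\int_B\big(|\ln v|+|\ln\theta|+u^2\big)\le C,\qquad\int_Bv\asymp1,\qquad\int_B\theta\asymp1 .
\end{equation}
The oscillations of $\ln\theta$ and of $2\sqrt\theta$ on $B$ are at most $(CD+K^{-1})^{1/2}$ times $(\int_Bv)^{1/2}$ and $(\int_Bv\theta)^{1/2}$, respectively. Since $v\le K$, this gives
\begin{equation}\label{osc}
|\ln\theta|\le C(1+\sqrt D),\qquad\theta\le C(1+D\|v\|_\infty).
\end{equation}

Fix a particle $x$ and let $t_0=\max(T,-x/m)$ be the first time it is in the domain. Then $v(t_0,x)\asymp1$, since this is either an initial value or $v_-$. Also $B\subset\overline{\Omega_t}$ for $t\ge t_0$. For $x'\in B$ the momentum equation gives
\[
\Sigma(t,x')=\ddt\int_B\Big(\int_{x''}^{x'}u(t,\cdot)+\mu\ln v(t,x'')\Big)dx''-\int_Bp .
\]
Put $Z(t)=\exp\big(\frac1\mu\int_{t_0}^t\int_Bp\big)$. By \eqref{unit}, $\exp\big(\frac1\mu\int_s^t\Sigma(t',x')dt'\big)\asymp Z(s)/Z(t)$. Solving $\mu v_t=R\theta+\Sigma v$, we get
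\begin{equation}\label{rep}
Z(t)v(t,x')\asymp v(t_0,x')+\int_{t_0}^tZ(s)\theta(s,x')\,ds .
\end{equation}
Integration over $B$ shows that $\mathcal Z=1+\int_{t_0}^tZ$ satisfies $\mathcal Z'=Z\asymp\mathcal Z$. Hence
\[
ce^{-C(t-s)}\le Z(s)/Z(t)\le Ce^{-c(t-s)}\qquad(t_0\le s\le t).
\]
Taking $x'=x$ in \eqref{rep} and using \eqref{osc}, we find $\|v(t)\|_\infty\le C+C\int_T^tD\|v\|_\infty ds$. Gronwall's inequality gives $v\le C$, and then $\theta\le C(1+D)$.

Let $L$ be the bound for $\int D\,dt$ in \eqref{ED}. Every time interval of length $L+1$ contains a set of measure at least one on which $D\le1$. On that set $\theta\ge c$ everywhere, by \eqref{osc}. If $t-t_0\ge L+1$, the integral over $[t-L-1,t]$ in \eqref{rep} gives $v(t,x)\ge c$. Otherwise the term $v(t_0,x)$ does.

Finally,
\[
c_v\Big(\frac1\theta\Big)_t-\kappa\Big(\frac{(1/\theta)_x}v\Big)_x\le\frac{Ru_x}{v\theta}-\frac{\mu u_x^2}{v\theta^2}\le\frac{R^2}{4\mu v}\le C .
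\]
The maximum principle gives $\|1/\theta(t)\|_\infty\le\|1/\theta(s)\|_\infty+C(t-s)$. Choose $s\in[t-L-1,t]$ with $D(s)\le1$, or $s=T$ if $t\le T+L+1$. This proves $\theta\ge c$.
\end{proof}

We shall use the uniform Gronwall lemma in the following form. Suppose that nonnegative functions satisfy $Y'+Y_1\le\alpha Y+\alpha_1$, and that $Y(T)+\sup_J\int_J(Y+\alpha)\,dt\le C$. Then
\begin{equation}\label{UG}
\sup Y+\sup_J\int_JY_1\,dt\le C'\Big(1+\sup_J\int_J\alpha_1\,dt\Big).
\end{equation}
Indeed, one applies Gronwall's inequality starting from $T$, or from a time in the preceding unit interval at which $Y\le C$.

\begin{lemma}\label{Hone}
We have $\|(\phi,\psi,\zeta)\|_1\le C$ and $\sup_J\int_J\|(u_{xx},\theta_{xx})\|^2dt\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1. The $L^2$ bound.} By \eqref{ED} and Lemma \ref{point}, $\|(\phi,\psi)\|\le C$. Moreover $\|\psi_x\|^2\le C\|\theta\|_\infty D$ and $\zeta^2\le C(1+\theta)F(r)$. Therefore
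\begin{equation}\label{oneD}
\|\theta\|_\infty+\|u_x\|+\|\psi\|_\infty^2+\mathcal Y\le C(1+D),\qquad\text{where }\mathcal Y=1+\|\zeta\|^2+\int\psi^4 .
\end{equation}
The function $h=c_v\zeta+\frac12\psi^2$ vanishes on the boundary, and
\[
h_t=\Big(\psi\Sigma+\frac{\kappa\theta_x}v\Big)_x+\Sigma U_x-c_v\T_t-\psi U_t,\qquad\psi_t=\Sigma_x-U_t .
\]
Multiply these equations by $h$ and $\psi^3$. Note that $|\Sigma|\le C(|u_x|+\theta)$ and $\int\psi^2\theta^2\le C(1+D)\mathcal Y$. With \eqref{Wb} and \eqref{oneD} we obtain
\begin{align*}
\ddt\|h\|^2+c\|\theta_x\|^2&\le C\|\psi\psi_x\|^2+C(1+D+\|\T_t\|)\mathcal Y,\\
\ddt\int\psi^4+c\|\psi\psi_x\|^2&\le C(1+D)\mathcal Y .
\end{align*}
Add a large multiple of the second inequality to the first. By \eqref{oneD}, \eqref{UG} applies and gives $\|\zeta\|\le C$ and $\sup_J\int_J\|\theta_x\|^2dt\le C$. In particular $\|p-P\|\le C$. The identity
\[
\frac12\ddt\|\psi\|^2+\mu\int\frac{u_x\psi_x}v=\int(p-P)\psi_x-\int\psi(U_t+P_x)
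\]
then controls $u_x$. Altogether,
\begin{equation}\label{loc}
\sup_J\int_J\|(u_x,\theta_x)\|^2dt\le C,\qquad\|\theta\|_\infty^2\le C(1+\|\theta_x\|).
\end{equation}

\emph{Step 2. The bounds for $v_x$ and $u_x$.} Differentiating the boundary condition gives $w_t=mw_x$ on the boundary. Hence, for $f=u$ or $f=\theta$,
\begin{equation}\label{ibp}
-\int f_t\Big(\frac{f_x}v\Big)_x=\ddt\int\frac{f_x^2}{2v}+\frac{mf_x^2}{2v}\Big|_\partial+\frac12\int\frac{u_xf_x^2}{v^2}.
\end{equation}
Put
\[
k=\frac{u_x}v,\qquad z=\frac{\mu v_x}v-\psi,\qquad N=1+\sup_{[T,t_1]}\|z\|^2<\infty .
\]
By \eqref{loc}, $\|p_x\|^2\le CN(1+\|\theta_x\|^2)$. Also $\int|k|^3\le C\|k\|^{5/2}\|k_x\|^{1/2}$. Inserting $u_t=\mu k_x-p_x$ in \eqref{ibp} and using Young's inequality, we get
\[
\ddt\int\frac{u_x^2}v+c\|k_x\|^2\le C(1+\|u_x\|^2)\int\frac{u_x^2}v+CN(1+\|\theta_x\|^2).
\]
So \eqref{UG} and \eqref{loc} give
\begin{equation}\label{ux}
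\|u_x\|^2+\sup_J\int_J\|k_x\|^2dt\le CN,\qquad\int_Jk^2\bd\,dt\le2\int_J\|k\|\|k_x\|\,dt\le C\sqrt N .
\end{equation}
Next, $z$ satisfies
\[
z_t+\frac p\mu z=\frac{R\theta_x}v-\frac p\mu\psi+U_t,\qquad z\bd=\frac\mu mk\bd .
\]
Since $p\ge c$ by Lemma \ref{point}, multiplication by $z$ gives
\[
\ddt\|z\|^2+c\|z\|^2\le C\big(k^2\bd+\|\theta_x\|^2+\|\theta\|_\infty+1\big).
\]
By \eqref{loc} and \eqref{ux}, the integral of the right-hand side over any $J$ is at most $C\sqrt N$. The damping term therefore yields $N\le C\sqrt N$, that is, $N\le C$. This bounds $\|v_x\|$, $\|u_x\|$ and $\int_J\|k_x\|^2dt$.

\emph{Step 3. The bound for $\theta_x$.} Put $q=\theta_x/v$ and insert $c_v\theta_t=\kappa q_x+\Sigma u_x$ in \eqref{ibp}. As $\|u_x\|\le C$ and $\|u_x\|_\infty^2\le C\|k_x\|$,
\[
\ddt\int\frac{\theta_x^2}v+c\|q_x\|^2\le C(1+\|k_x\|^2)(1+\|\theta_x\|^2).
\]
By \eqref{UG}, $\|\theta_x\|^2+\sup_J\int_J\|q_x\|^2dt\le C$. The identities $u_{xx}=vk_x+v_xk$ and $\theta_{xx}=vq_x+v_xq$ finish the proof.
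\end{proof}

Lemma \ref{Hone} bounds $\theta$ from above. Then \eqref{ED} and Lemma \ref{point} give $\int_T^{t_1}\|(\psi_x,r_x)\|^2dt\le C$. This proves Proposition \ref{apriori}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $C_1$, if necessary, so that \eqref{H1} holds at $t_1=T$ with $C_1$ in place of $K$. Take $K=2C_1$ and the corresponding $T_0,\delta_0$. The quantities in \eqref{H1} and \eqref{H2} are continuous in $t_1$, and $\chi(T)=0$. By Propositions \ref{local} and \ref{apriori}, the solution is global and these bounds hold for all $t_1$. The bounds in \eqref{concl} follow from Lemmas \ref{profile} and \ref{corr}.

It remains to prove convergence. Since $\int_T^\infty\|(\psi_x,r_x)\|^2dt<\infty$, the function $g$ in \eqref{Bineq} satisfies $\int_t^{t+1}g\to0$. Here we use Lemmas \ref{bdry} and \ref{Hone}. Integration by parts gives $\big|\mathcal B-\frac\mu2\|n_x^0\|^2\big|\le C\|\psi_x\|$. Hence
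\[
\mathcal B'+c\mathcal B\le g+C\|\psi_x\|,
\]
and so $\limsup_{t\to\infty}\mathcal B\le0$. Therefore $\int_t^{t+1}\|n_x^0\|^2\to0$, and by \eqref{n0}
\[
\int_t^{t+1}\|w-W^0\|_\infty^4\le C\int_t^{t+1}\|(n^0_x,\psi_x,r^0_x)\|^2\to0 .
\]
Regard $w-W^0$ as a function of $(t,\xi)$. It is bounded in $H^1$. By \eqref{NS} and Lemma \ref{Hone}, its time derivative is bounded in $L^2(t,t+1;L^2)$ uniformly in $t$. It is thus uniformly continuous in time with values in $L^\infty$, and $\|w-W^0\|_\infty\to0$. Lemma \ref{profile} allows us to replace $W^0$ by $\bar W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Repeat the argument with $\Omega_t=\mathbb R$, $W^B\equiv w_1$ and $\delta=0$. Take $\sigma=\frac14\min\{|\lambda_1(w_2)|,\lambda_3(w_3)\}$ and $\Gamma=t^{-3/2}$. Lemma \ref{profile} holds because the terms involving $W^B$ are absent from its proof, and Lemma \ref{bdry} is immediate. All boundary terms disappear. In Lemma \ref{point}, $t_0=T$ for every particle. In the proof of convergence, use $x$ in place of $\xi$. Nothing else changes.
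\end{proof}

\section*{Appendix: Proof of Lemma \ref{profile}}

Since $T\ge1/\sigma$, we have $W^{R_1}=w_2$ for $x\ge-3\sigma t$ and $W^{R_3}=w_3$ for $x\le3\sigma t$. Also $W^{R_1}\bd=w_1$ by \eqref{inflow}. Consequently
\[
\bar W-W^0=\begin{cases}\omega_0(W^B-w_1)+(1-\omega_0)(W^C-w_2),&x<0,\\ (W^B-w_1)+(1-\omega_0)(W^C-w_3),&x>0.\end{cases}
\]
The terms containing $W^B$ are supported in $\xi\ge\sigma t$, and those containing $W^C$ are exponentially small. So \eqref{BLest} gives $\|W^0-\bar W\|_1\le Ct^{-1/2}$. For the remaining estimates we distinguish four regions.

\emph{The region $|x|\le2\sigma t$.} Here $W^0=W^C$. By \eqref{G} and \eqref{CD},
\[
Q_0=0,\qquad|(Q_1,Q_2)|\le Ct^{-3/2}e^{-cy^2},\qquad|W^0_x|\le Ct^{-1/2}e^{-cy^2}.
\]

\emph{The region $2\sigma t\le|x|\le3\sigma t$.} Both rarefaction waves are constant here, and $\xi\ge\sigma t$. The first derivatives of $W^0$ are $O(t^{-2})$ and the second derivatives are $O(t^{-3})$. Hence $Q_0,Q_{0x},Q_1,Q_2,H=O(t^{-2})$ on a set of length $O(t)$.

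\emph{The region $x\ge3\sigma t$.} Here $W^0=W^{R_3}$ solves the Euler equations. Thus $Q_0=H=0$, $U_x\ge0$ and $|(Q_1,Q_2)|\le C(|W^{R_3}_{xx}|+|W^{R_3}_x|^2)$.

\emph{The region $x\le-3\sigma t$.} Here $W^0=W^B+W^{R_1}-w_1$. The mass equation is linear, so $Q_0=0$. Moreover $(U_x)_-\le(U^B_\xi)_-$. By \eqref{R}, $|W^{R_1}-w_1|\le C\xi/t$. With \eqref{BLest}, the interaction terms obey
\[
\big(|W^B_x|+|W^B_{xx}|\big)|W^{R_1}-w_1|+|W^{R_1}_x|\big(|W^B-w_1|+|W^B_x|\big)\le\frac C{t(1+\xi)}.
\]
Subtracting the equations satisfied by $W^B$ and $W^{R_1}$, we obtain
\begin{align*}
|(Q_1,Q_2)|&\le C\Big(|W^{R_1}_{xx}|+|W^{R_1}_x|^2+\frac1{t(1+\xi)}\Big),\\
|H|&\le C\Big(|W^B_{xx}|+|W^B_x|^2+\frac1{t(1+\xi)}\Big).
\end{align*}
The function $t^{-1}(1+\xi)^{-1}$ is at most $t^{-1/2}(1+\xi)^{-2}+t^{-3/2}\le\Gamma$. On $0<\xi<mt$ its $L^1$ norm is $O(t^{-1}\ln t)$ and its $L^2$ norm is $O(t^{-1})$.

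Combining the four regions with \eqref{BLest} and \eqref{R} gives all the assertions. \qed

\end{document}
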